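\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\epsilon{\varepsilon}
\def\oa{\overline a}
\def\ua{\underline a}
\numberwithin{equation}{section}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}
\title[Semi-waves in space-time periodic media]{Semi-waves and sharp spreading in space-time periodic media governed by a monostable equation with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free boundary, space-time periodic media, semi-wave, sharp estimate}

\begin{abstract}
Ding, Du and Liang proved that a monostable equation with Stefan free boundaries has a spreading speed $c$ when the medium has period $\omega$ in time and period $L$ in space. Under their hypotheses we construct the corresponding semi-waves. We then show that every spreading solution converges to a semi-wave, so that its front stays at bounded distance from $ct$, provided the positive periodic state is linearly stable or its perturbations drift more slowly than the front. The limit is periodic when $c\omega/L$ is rational. When $c\omega/L$ is irrational and $f_u$ is Lipschitz in $u$, the semi-wave is quasi-periodic and unique up to its phase. Without the condition on the periodic state, the front can lag behind $ct$ by more than any prescribed $o(t)$.
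\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

We are concerned with the precise position and shape of the spreading fronts in the problem
\begin{equation}\label{eqf}
\left\{\begin{array}{ll}
u_t=du_{xx}+f(t,x,u),& g(t)<x<h(t),\ t>0,\\
u(t,g(t))=u(t,h(t))=0,&t>0,\\
g'(t)=-\mu u_x(t,g(t)),\quad h'(t)=-\mu u_x(t,h(t)),&t>0,\\
g(0)=g_0,\ h(0)=h_0,\ u(0,x)=u_0(x),& g_0\le x\le h_0.
\end{array}\right.
\end{equation}
Here $d,\mu>0$, and $u_0$ is continuous, positive in $(g_0,h_0)$ and zero at the end points. As in \cite{ddl2}, $f$ is continuous, $C^{\alpha/2,\alpha}$ in $(t,x)$ locally uniformly in $u\ge0$, and $C^1$ in $u$ uniformly in $(t,x)$. For some $M,\omega,L>0$ it satisfies
\begin{equation}\label{basic}
\begin{gathered}
f(t,x,0)=0,\qquad f(t,x,u)\le0\ \hbox{ for }u\ge M,\\
f(t+\omega,x,u)=f(t,x+L,u)=f(t,x,u).
\end{gathered}
\end{equation}

Du and Lin \cite{dlin} introduced \eqref{eqf}, with a homogeneous logistic $f$, to model an invading species of density $u$ and range $[g(t),h(t)]$. In homogeneous media, Du, Matsuzawa and Zhou \cite{dmz} proved that $h(t)-ct$ converges for some $c>0$ and that $u$ approaches a semi-wave, that is, a traveling wave supported on a half-line. For KPP nonlinearities, semi-waves were constructed in time-periodic media in \cite{dgp} and in spatially periodic and almost periodic media in \cite{dli,li}; see also \cite{lz} for transition semi-waves. The sharpest result that we know for \eqref{eqf} in heterogeneous media is due to Du and Ma \cite{dm}, who build on \cite{dmw}. For a time-periodic monostable $f(t,u)$ with $\int_0^\omega f_u(t,0)dt>0>\int_0^\omega f_u(t,1)dt$, they obtain a unique semi-wave and the convergence of spreading solutions to it.

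In those periodic settings the equation is invariant under all translations in $x$ or in $t$. The case where $f$ depends on both variables was studied by Ding, Du and Liang \cite{ddl1,ddl2} under the following hypothesis.

\smallskip
\noindent{\bf Assumption (H):} {\it The equation $v_t=dv_{xx}+f(t,x,v)$ has exactly one positive solution $p(t,x)$ with periods $\omega$ in $t$ and $L$ in $x$. Every solution of its Cauchy problem whose initial function is continuous, bounded and has positive infimum satisfies $\sup_x|v(t,x)-p(t,x)|\to0$ as $t\to\infty$.}
\smallskip

We call $(u,g,h)$ a \emph{spreading solution} if $-g(t),h(t)\to\infty$ and $u-p\to0$ locally uniformly in $x$ as $t\to\infty$. The main theorem of \cite{ddl2} says that the spreading solutions with $u_0\le p(0,\cdot)$ have common speeds: $h(t)=c_+t+o(t)$ and $g(t)=-c_-t+o(t)$. The existence of semi-waves is left open there. That theorem is void unless the next condition holds, and we assume it throughout.

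\smallskip
\noindent{\bf Assumption (P):} {\it There is at least one spreading solution with $u_0\le p(0,\cdot)$.}
\smallskip

We state our results for the right front. Replacing $x$ by $-x$ gives those for the left one. Consider the one-sided problem
\begin{equation}\label{one}
\left\{\begin{array}{l}
U_t=dU_{xx}+f(t,x,U),\quad U>0\quad\hbox{for }x<H(t),\\
U(t,H(t))=0,\quad H'(t)=-\mu U_x(t,H(t)).
\end{array}\right.
\end{equation}
All solutions are extended by zero beyond their fronts. A \emph{semi-wave} with speed $c>0$ is a bounded solution of \eqref{one}, defined for all $t\in\R$, such that $H(t)-ct$ is bounded and $U(t,x)-p(t,x)\to0$ as $x-H(t)\to-\infty$, uniformly in $t$.

\begin{theo}\label{th1}
Suppose that \eqref{basic}, {\rm(H)} and {\rm(P)} hold. Then there is $c=c_+>0$ with the following properties.
\begin{itemize}
\item[(i)] Semi-waves exist, and all of them have speed $c$. If $c\omega/L=m/n$ is rational, one of them satisfies
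\begin{equation}\label{per}
U(t+n\omega,x+mL)=U(t,x).
\end{equation}
If $c\omega/L$ is irrational, there is a family of semi-waves $(U^\theta,H^\theta)$, strictly increasing in $\theta\in\R$, such that
\begin{equation}\label{fam}
U^\theta(t+n\omega,x+mL)=U^{\theta+nc\omega-mL}(t,x)\quad\hbox{for all }n,m\in\Z.
\end{equation}
\item[(ii)] Every spreading solution, with no restriction on the size of $u_0$, satisfies $h(t)/t\to c$ and $\sup_{0\le x\le c_1t}|u-p|\to0$ as $t\to\infty$ for each $c_1\in(0,c)$.
\end{itemize}
\end{theo}

To go beyond the speed we need the linearization at $p$. For $\lambda\in\R$, let $\Lambda(\lambda)$ be the principal eigenvalue, that is, the unique number for which
\[
\phi_t=d\phi_{xx}+f_u(t,x,p)\phi
\]
has a solution $e^{-\lambda x+\Lambda(\lambda)t}\varphi_\lambda(t,x)$ with $\varphi_\lambda$ positive and periodic. It is simple, hence analytic in $\lambda$. We shall see that (H) forces $\Lambda(0)\le0$. The number $D:=\Lambda'(0)$ is the velocity at which small perturbations of $p$ drift. Our condition is
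\begin{equation}\tag{S}
\Lambda(0)<0\qquad\hbox{or}\qquad D<c_+.
\end{equation}

\begin{theo}\label{th2}
Suppose that \eqref{basic}, {\rm(H)}, {\rm(P)} and {\rm(S)} hold. Then for every spreading solution there is a semi-wave $(U,H)$ such that, as $t\to\infty$,
\[
h(t)-H(t)\to0,\qquad h'(t)-H'(t)\to0,\qquad \sup_{x\ge0}|u(t,x)-U(t,x)|\to0.
\]
In particular $h(t)-ct$ is bounded. If $c\omega/L=m/n$, then $U$ satisfies \eqref{per}. If $c\omega/L$ is irrational, then $U=U^\theta$ for some $\theta$.
\end{theo}

\begin{theo}\label{th3}
In addition to the hypotheses of Theorem \ref{th2}, suppose that $c\omega/L$ is irrational and that $f_u$ is locally Lipschitz in $u$, uniformly in $(t,x)$. Then every semi-wave is one of the $U^\theta$, and
\[
U^\theta(t,x)=\Phi(x-ct-\theta,t,x),\qquad H^\theta(t)=ct+\theta+\Psi(t,ct+\theta),
\]
where $\Phi(\xi,t,x)$ and $\Psi(t,x)$ are continuous, $\omega$-periodic in $t$ and $L$-periodic in $x$.
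\end{theo}

One might expect Theorem \ref{th2} to hold without (S). It does not: under (H) and (P) alone, the error $o(t)$ in the theorem of \cite{ddl2} is best possible.

\begin{theo}\label{th4}
Let $r(t)>0$ satisfy $r(t)=o(t)$ as $t\to\infty$. There are $d,\mu>0$, a smooth $f$ satisfying \eqref{basic} and {\rm(H)}, and a spreading solution with $u_0\le p(0,\cdot)$, such that
\[
\lim_{t\to\infty}\frac{c_+t-h(t)}{r(t)}=+\infty.
\]
\end{theo}

Both model nonlinearities of \cite{ddl2}, namely $u(a-bu)$ and $au^k(1-u)$ with positive periodic $a,b$, have $\Lambda(0)<0$ and so satisfy (S). If $f$ is independent of $x$, independent of $t$, or even in $x$, then $\Lambda$ is even, $D=0$, and (S) is automatic. In the first two cases one period can be chosen freely, and we may arrange $c\omega=L$. Theorem \ref{th2} then gives convergence to a time-periodic semi-wave without the two nondegeneracy conditions of \cite{dm}, and convergence to a pulsating semi-wave in spatially periodic media.

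\begin{rem}{\rm
The examples in Theorem \ref{th4} have $\Lambda(0)=0$ and $D>c_+$. We do not settle the borderline case $\Lambda(0)=0$, $D=c_+$. We also do not know whether the Lipschitz condition in Theorem \ref{th3} is needed, and we make no uniqueness claim for rational $c\omega/L$.}
\end{rem}

Our strategy is as follows. The semi-waves are limits of a solution with a steep initial function, an idea taken from Ducrot, Giletti and Matano \cite{dgm}. Their translates are ordered as in Aubry--Mather theory \cite{ba}, with rotation number $c\omega/L$. The barriers of Fife and McLeod \cite{fm} need a continuous translation, so we build barriers from the linearized problem instead, using a dichotomy for its Lyapunov exponents. The counting of sign changes for free boundary problems follows Du, Lou and Zhou \cite{dlz}. Theorem \ref{th3} is an analogue of Denjoy's theorem, and its proof adapts the argument of Schwartz \cite{sc}. For the Cauchy problem, profiles of the form $\Phi(x-ct,t,x)$ were studied in \cite{na}, and circle dynamics has recently been applied to bistable fronts in \cite{dlx}.

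\smallskip
\noindent{\bf Outline of the paper:} Section \ref{sec2} collects basic facts and shows that the speed of semi-waves is unique. Theorem \ref{th1} is proved in Section \ref{sec3}, and the barriers are constructed in Section \ref{sec4}. Sections \ref{sec5}, \ref{sec6} and \ref{sec7} contain the proofs of Theorems \ref{th2}, \ref{th3} and \ref{th4}.

\section{Preliminaries}\label{sec2}

\subsection{Notations and basic facts}
We assume \eqref{basic}, (H) and (P), and rescale $x$ so that $d=1$. The right front of a solution $v$ is denoted by $h_v$, and that of $U$ also by $H$. We write $v(t)$ for $v(t,\cdot)$, $f(v)$ for $f(t,x,v)$, and
\[
\tau_{n,m}v(t,x):=v(t+n\omega,x+mL),\qquad n,m\in\Z.
\]
An \emph{entire solution} is a bounded solution of \eqref{one} defined for all $t$. The letter $C$ stands for positive constants that may change from line to line. We use the following facts.

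(B1) Problems \eqref{eqf} and \eqref{one} are well posed for bounded continuous initial functions, and ordered upper and lower solutions remain ordered. The same is true on a half-line $x\ge x_0$ as long as they are ordered at $x=x_0$ (see \cite{dlin,ddl1}). By the strong maximum principle and the Hopf lemma, if two distinct entire solutions satisfy $V\ge U$, then $h_V>H$ and $V>U$ for $x<h_V(t)$. We then write $V>U$.

(B2) If $v\le M$ on $[t-\omega,t]$, then $h_v'(t)\le C\mu$, with $C$ independent of $\mu$ and of the initial function. To see this, compare $v$ with the solution of $w_t=w_{xx}+Cw$ on the fixed half-line $x<h_v(t)$ with boundary value $0$ and initial value $M$. Parabolic estimates then bound $v(t,y+h_v(t))$ in $C^{1+\alpha/2,2+\alpha}$ and $h_v'$ in $C^{(1+\alpha)/2}$, away from the initial time. If the initial function is bounded in $C^{1,1}$ up to its front, a $C^{(1+\alpha)/2,1+\alpha}$ bound holds up to the initial time. Hence bounded sequences of solutions converge locally along subsequences, together with their fronts and the derivatives of the fronts. A limit whose front tends to $\infty$ with $t$ is positive behind it.

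(B3) By (H) and comparison, $\limsup_{t\to\infty}\sup_x(v-p)\le0$ for every bounded solution $v$. Bounded lower solutions defined for all $t$ lie below $p$. A bounded solution of the equation on $\R^2$ with positive infimum equals $p$.

(B4) Limits of translates of a semi-wave $U$, with bounded fronts at $t=0$, are semi-waves. By compactness, $H'\ge C^{-1}$, $U\ge C^{-1}\min\{H(t)-x,1\}$, and $p-U\ge C_R^{-1}$ for $x\ge H(t)-R$.

\subsection{Sign changes}
Let $w$ be a bounded solution of $w_t=w_{xx}+bw$ with $b\in L^\infty$. On an interval or half-line at whose finite ends $w\ne0$, the number of sign changes of $w(t)$ is nonincreasing, and on a bounded interval it is finite after the initial time. On the whole line, a nontrivial $w$ has only isolated zeros after the initial time. For these facts see \cite{an}.

We say that $v_1(t)$ is \emph{steeper} than $v_2(t)$ if there are no $x_1<x_2$ with $v_1(t,x_1)<v_2(t,x_1)$ and $v_1(t,x_2)>v_2(t,x_2)$. In that case $h_{v_1}(t)>h_{v_2}(t)$ implies $v_1(t)\ge v_2(t)$.

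\begin{lem}\label{zero}
{\rm(i)} If $v_1,v_2$ are bounded solutions of \eqref{one} and $v_1(t_0)$ is steeper than $v_2(t_0)$, then $v_1(t)$ is steeper than $v_2(t)$ for all $t\ge t_0$.

{\rm(ii)} If $u$ is a spreading solution and $n,m\ge1$, then $h(t+n\omega)-mL-h(t)$ does not change sign for large $t$.
\end{lem}

\begin{proof}
Put $w=v_1-v_2$ on $\R$ in case (i). In case (ii) put $w=\tau_{n,m}u-u$ on $[g(t),\infty)$, so that $w(t,g(t))>0$ for large $t$.

Suppose that $w(t)\not\equiv0$ has finitely many sign changes. Choose $x_0$ to the left of both right fronts such that $w(t,x_0)\ne0$ and $w(t)$ does not change sign on $[x_0,\infty)$. For $t'>t$ close to $t$ we still have $w(t',x_0)\neq0$. By (B1), $w(t')$ keeps that sign on $[x_0,\infty)$, and to the left of $x_0$ the number of sign changes does not increase. Thus a bound on the number of sign changes persists for a short time. So does steepness, by this argument if $w(t)$ changes sign and by (B1) if it does not. Both properties are closed under pointwise limits, so they persist for all later times. This proves (i).

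In case (ii) we may assume that the two fronts differ at some large time. Shortly afterwards $w$ has finitely many sign changes, and so their number is eventually constant. Its parity determines the sign of the difference of the fronts whenever that difference is not zero.
\end{proof}

\subsection{Solutions close to $p$}
If $\Lambda(0)$ were positive, $p-\epsilon\varphi_0$ would be an upper solution for small $\epsilon>0$, contrary to (H). Hence $\Lambda(0)\le0$.

Suppose that $\Lambda(\lambda)<c\lambda$ for some numbers $c,\lambda$. For all small $\gamma\ge0$, the function
\begin{equation}\label{E}
E^\gamma_{c,\lambda}:=e^{-\lambda(x-ct)-\gamma t}\varphi_\lambda(t,x)
\end{equation}
is an upper solution of $w_t=w_{xx}+bw$ wherever $b$ is close enough to $f_u(p)$. So there is $\delta_*>0$ such that this applies to the equation for the difference of any two solutions, in a region where both are within $\delta_*$ of $p$.

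\begin{lem}\label{speed}
{\rm(i)} If $V$ is a semi-wave with speed $c$, and $\Lambda(\lambda)<c\lambda$ for some $\lambda<0$, then $p-V\le Ce^{|\lambda|(x-ct)}$.

{\rm(ii)} All semi-waves have the same speed.
\end{lem}

\begin{proof}
(i) For $s\in\omega\Z$ let $P_s$ solve the Cauchy problem with $P_s(s)=p(s)-\delta$. If $\delta$ is small, then $p-\delta_*\le P_s\le p$ for all $t\ge s$. This follows from (H) and comparison when $t-s$ is large, and from continuous dependence when it is bounded. Also $P_s\to p$ as $s\to-\infty$. Choose $R$ with $V\ge p-\delta$ for $x\le ct-R$. In this region the maximum principle gives $P_s-V\le CE^0_{c,\lambda}$ for $t\ge s$, with $C$ independent of $s$. Now let $s\to-\infty$.

(ii) Let $U,V$ have speeds $c_1>c_2$. Take $c'\in(c_2,c_1)$ with $c'\ne D$, and a small $\lambda$ with the sign of $c'-D$. Then $\Lambda(\lambda)<c'\lambda$. For large $R$ and then large $t_0$, both solutions are within $\delta_*$ of $p$ in $\Omega=\{t\le-t_0,\ x\le c_1t-R\}$, and by (B4), $U\le V$ for $t\le-t_0$, $x\ge c_1t-R$.

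We claim that $(U-V)_+/E^0_{c',\lambda}\to0$ uniformly in $\Omega$ as $t\to-\infty$. If $\lambda>0$, this holds because $x-c't\to-\infty$ there. If $\lambda<0$, then $\Lambda(\lambda)<c_2\lambda$, and (i) gives
\[
U-V\le p-V\le Ce^{|\lambda|(c'-c_2)t}E^0_{c',\lambda}.
\]
The claim and the maximum principle yield $U\le V$ in $\Omega$. By (B1), $U\le V$ for all $t$, which is impossible since $c_1>c_2$.
\end{proof}

\section{Existence of semi-waves and proof of Theorem \ref{th1}}\label{sec3}

For $\epsilon\in[0,1]$ put $f_\epsilon=f-\epsilon u$. Facts (B1), (B2) and Lemma \ref{zero}(i) apply to $f_\epsilon$, uniformly in $\epsilon$. Choose $K$ larger than the Lipschitz constant at times $t\ge\omega$ of all solutions bounded by $M$. Let $v^\epsilon$ solve \eqref{one}, with $f_\epsilon$ in place of $f$, starting from $\min\{M,K\max\{-x,0\}\}$.

\begin{lem}\label{order}
There is $\epsilon_0>0$ such that, for $0\le\epsilon\le\epsilon_0$, the limit $c_\epsilon=\lim_{t\to\infty}h_{v^\epsilon}(t)/t$ exists, is positive and is nonincreasing in $\epsilon$. Moreover there is an entire solution $U=U_\epsilon$ for $f_\epsilon$ whose translates $\tau_{n,m}U$ are totally ordered, and which satisfies, with $c=c_\epsilon$,
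\begin{equation}\label{birk}
\tau_{n,m}U\ge U\quad\hbox{whenever }nc\omega>mL.
\end{equation}
\end{lem}

\begin{proof}
Write $v=v^\epsilon$. The function $v(0)$ is steeper than any function with values in $[0,M]$ and Lipschitz constant less than $K$. By Lemma \ref{zero}(i), at all times $v$ is steeper than $\tau_{n,m}v$ for $n\ge1$, and than every entire solution bounded by $M$.

{\it Step 1: The speed exists.} Fix $n\ge1$ and $m$. If $h_v(t+n\omega)-mL<h_v(t)$ at one time, then $\tau_{n,m}v\le v$ from that time on, and $\limsup h_v(t)/t\le mL/(n\omega)$. Otherwise $\liminf h_v(t)/t\ge mL/(n\omega)$. As $m/n$ is arbitrary, $c_\epsilon$ exists. It is finite by (B2) and monotone in $\epsilon$ by (B1). We have also shown that, for large $t$, the number $h_v(t+n\omega)-mL-h_v(t)$ is nonnegative if $nc_\epsilon\omega>mL$ and nonpositive if $nc_\epsilon\omega<mL$.

{\it Step 2: The speed is positive.} Let $u$ be given by (P) and put $\psi=u(\omega)$. Then $\psi<p(0)$, so $u(\omega+n\omega,x+L)>\psi(x)$ on the compact support of $\psi$ for some large $n$. By continuous dependence, the solution for $f_\epsilon$ starting from $\psi$ exceeds $\psi(\cdot-L)$ at time $n\omega$, provided $\epsilon$ is small. Iterating, and comparing with a translate of $v$, we get $c_\epsilon\ge L/(n\omega)$.

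{\it Step 3: Passage to the limit.} Let $U$ be a limit of $\tau_{n_k,m_k}v$, with $n_k\to\infty$ and the fronts bounded at $t=0$. By Steps 1 and 2, $H(t)\to\infty$, so $U$ is an entire solution. It is steeper than every entire solution bounded by $M$, and so are its translates. Any two translates are thus steeper than each other, hence comparable at each time. By (B1) they are ordered on $\R^2$. The direction of the order in \eqref{birk} comes from Step 1 when $n\ge1$, by inversion when $n\le-1$, and is clear when $n=0$.
\end{proof}

\begin{lem}\label{wave}
Let $U$ be an entire solution for $f_\epsilon$ that satisfies \eqref{birk} for some $c>0$. Then $H(t)-ct$ is bounded, and $U\ge C^{-1}$ for $x\le ct-C$. If $\epsilon=0$, then $U$ is a semi-wave with speed $c$.
\end{lem}

\begin{proof}
From \eqref{birk} we get $|H(t+n\omega)-H(t)-nc\omega|\le L$, which gives the first assertion. As $j\to\infty$, $\tau_{0,-j}U$ increases to a positive solution $Q$ on $\R^2$ that is $L$-periodic in $x$. If $j_0L>c\omega$, then $\tau_{0,-j}U\le\tau_{1,-j}U\le\tau_{0,-j-j_0}U$, so $Q$ is also $\omega$-periodic in $t$. Therefore $U-Q\to0$ as $x\to-\infty$, uniformly for $t\in[0,\omega]$. For any $n$ choose $m$ with $0<nc\omega-mL\le L$. Since $U\le\tau_{n,m}U\le Q$, the convergence holds as $x-ct\to-\infty$, uniformly in $t\in\R$. When $\epsilon=0$ we have $Q=p$ by (H).
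\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By the last two lemmas $U_0$ is a semi-wave. By Lemma \ref{speed} its speed $c:=c_0$ is that of all semi-waves, and in particular does not change when $M$ is increased. Put $\theta(\tau_{n,m}):=nc\omega-mL$. Then $\tau U_0>U_0$ if $\theta(\tau)>0$, since equality would force a different speed.

If $c\omega/L=m/n$, the sequence $\tau_{n,m}^jU_0$ is monotone and lies between $\tau_{0,1}U_0$ and $\tau_{0,-1}U_0$. Its limit $U^\circ$ is a semi-wave satisfying \eqref{per}. If $c\omega/L$ is irrational, the numbers $\theta(\tau)$ are dense in $\R$, and we define
\[
U^{\theta-}:=\sup\{\tau U_0:\theta(\tau)<\theta\},\qquad U^\theta=U^{\theta+}:=\inf\{\tau U_0:\theta(\tau)>\theta\}.
\]
These are semi-waves. They satisfy $\tau U^{\theta\pm}=U^{(\theta+\theta(\tau))\pm}$, and $U^{\theta-}\le U^{\theta+}<U^{\theta'-}$ for $\theta<\theta'$. This proves (i).

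Now let $u$ be a spreading solution and take $M\ge\sup u_0$. Comparison with a translate of $v^0$ gives $\limsup h(t)/t\le c$.

For the lower bound, we first show that $c_*:=\lim_{\epsilon\to0+}c_\epsilon$ equals $c$. Translate $U_\epsilon$ so that its front is in $[0,L)$ at $t=0$, and let $\epsilon\to0$ along a subsequence. The limit satisfies \eqref{birk} with $c_*>0$. By Lemma \ref{wave} it is a semi-wave with speed $c_*$, so $c_*=c$.

Fix $c_1<c$ and $\epsilon>0$ with $c_\epsilon>c_1$. We have $U_\epsilon\le p-\delta$ for some $\delta>0$. Otherwise a limit of translates of $U_\epsilon$ would touch $p$ from below, although $p$ is a strict upper solution for $f_\epsilon$. Choose $t_0\in\omega\Z$ with $u\ge p-\delta$ on $[t_0,\infty)\times[0,L]$, and translate $U_\epsilon$ so that its front is in $(0,L]$ at time $t_0$. Comparison on the half-line gives $u\ge U_\epsilon$ for $x\ge0$, $t\ge t_0$. Hence $\liminf h(t)/t\ge c_\epsilon$, and $u\ge C^{-1}$ for $0\le x\le c_\epsilon t-C$.

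Finally let $t_k\to\infty$ and $0\le x_k\le c_1t_k$. If $x_k$ is bounded, then $(u-p)(t_k,x_k)\to0$ because $u$ spreads. If $x_k\to\infty$, the translates of $u$ centered near $(t_k,x_k)$ converge along a subsequence to a solution on $\R^2$ with positive infimum, which is $p$ by (B3). This proves (ii).
\end{proof}

For later use we define a family $\K$ of semi-waves. In the rational case let $\K=\{\tau_{0,j}U^\circ:j\in\Z\}$. In the irrational case let $\K=\{U^{\theta\pm}:\theta\in\R\}$, and call $\theta$ the \emph{phase} of $U^{\theta\pm}$. In both cases $\K$ is compact modulo $\tau_{0,1}$, for the uniform convergence on bounded time intervals, and the constants in (B4) are uniform on $\K$. In the irrational case the phase is continuous on $\K$, and by monotonicity $U^{\theta-}=U^{\theta+}$ except for countably many $\theta$. By compactness and (B1),
\begin{equation}\label{sep}
\inf_{t\in\R}|h_V(t)-h_U(t)|>0\quad\hbox{if $U,V\in\K$ have different phases.}
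\end{equation}

\section{Barriers near the semi-waves}\label{sec4}

In this section (S) is assumed. If $c\omega/L=m/n$, we replace $\omega$ by $n\omega$, so that $\K$ is invariant under all translations in both cases. By (S) we can fix $\lambda>0$ so small that $\Lambda(\lambda)<c\lambda$ and $\Lambda(\lambda/2)<c\lambda/2$. We also fix $\gamma>0$ that is admissible in \eqref{E} for both exponents.

The variable $y$ denotes $x$ minus the position of the boundary under consideration, and $\rho(y):=e^{-\lambda y}$. For functions on $y\le0$ we put
\[
\|z\|:=\sup|z|/\rho,\qquad \|z\|_Y:=\|z/\rho\|_{C^{1+\alpha}},\qquad Y:=\{z:\|z\|_Y<\infty\}.
\]

\subsection{The linearized problem}
Given a Lipschitz curve $\Gamma$, consider the following system for a pair $(w(t,x),\sigma(t))$, where $0\le t\le T$:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
w_t=w_{xx}+bw+F_1\quad\hbox{for }x<\Gamma(t),\\
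w(t,\Gamma)=a\sigma+F_2,\\
\sigma'+w_x(t,\Gamma)+\Gamma'w(t,\Gamma)=e\sigma+F_3.
\end{array}\right.
\end{equation}
Solutions are strong solutions with $w_x$ continuous up to the boundary and $\|w(t)\|$ bounded.

\begin{lem}\label{lin}
Suppose that $a,b,e$ are bounded.

{\rm(i)} Every solution satisfies
\[
\|w(t)\|+|\sigma(t)|\le C\Big(\|w(0)\|+|\sigma(0)|+\sup_{[0,T]}(\|F_1\|+|F_2|+|F_3|)\Big).
\]
The same holds with $\lambda=0$.

{\rm(ii)} Let $a\in C^{(1+\alpha)/2}$ and $F_2=0$. For initial data with $w(0)\in Y$ and $w(0,\Gamma(0))=a(0)\sigma(0)$ there is a unique solution, and
\[
\|w(t)\|_Y\le C\Big(\|w(0)\|_Y+|\sigma(0)|+\sup_{[0,T]}(\|F_1\|+|F_3|)\Big).
\]
If also $F_1=F_3=0$, then $t\|w(t)\|_Y\le C(\|w(0)\|+|\sigma(0)|)$.
\end{lem}

\begin{proof}
(i) The maximum principle gives
\[
\|w(t)\|\le C_1\Big(\|w(0)\|+\sup_{[0,t]}(|\sigma|+\|F_1\|+|F_2|)\Big).
\]
Let $\psi(y)$ be a cut-off function equal to $1$ near $0$ and supported in $[-\epsilon,0]$, and put $\tilde\sigma=\sigma+\int w\psi\,dx$. The boundary terms cancel in
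\[
\tilde\sigma'=e\sigma+F_3+\int\big[w(\psi''-\Gamma'\psi'+b\psi)+F_1\psi\big]dx.
\]
Since $|\sigma-\tilde\sigma|\le2\epsilon\|w\|$ for small $\epsilon$, we may take $\epsilon\le1/(4C_1)$ and conclude by Gronwall's inequality.

(ii) Work with $w/\rho$ in the variable $y$. Given $\sigma\in C^{(1+\alpha)/2}$, solve the first two equations as a Dirichlet problem. The classical $C^{(1+\alpha)/2,1+\alpha}$ estimate for bounded right-hand sides \cite{lie} bounds $w_x$. The third equation then defines a new $\sigma$ with bounded derivative. On a short interval $[0,t]$ this map is a contraction in $C^{(1+\alpha)/2}$, with constant $O(t^{(1-\alpha)/2})$. This gives existence and the first estimate. Applying that estimate to $(tw,t\sigma)$, and using (i), gives the second.
\end{proof}

Let $U\in\K$, and let $v$ solve \eqref{one} with $v_x$ and $h_v-H$ bounded. Put
\[
w=v-U,\quad \eta=h_v-H,\quad \Gamma=\min\{h_v,H\},\quad \sigma=\frac\eta\mu+\int_\Gamma^\infty w\,dx.
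\]
The two terms in $\sigma$ have the same sign, so $|\eta|\le\mu|\sigma|$. Differentiating and using the Stefan conditions, we find
\[
\sigma'+w_x(t,\Gamma)+\Gamma'w(t,\Gamma)=\int_\Gamma^\infty\big(f(v)-f(U)\big)dx.
\]
Thus $(w,\sigma)$ solves \eqref{sys} with $F_1=F_2=F_3=0$ and bounded coefficients. When $\eta>0$,
\begin{equation}\label{a}
a=\frac{w(t,\Gamma)}{\sigma}=\frac{-\mu\int_0^1v_x(t,h_v-s\eta)\,ds}{1-\mu\eta\int_0^1(1-s)v_x(t,h_v-s\eta)\,ds}.
\end{equation}
When $\eta<0$ the same formula holds with $v$ and $U$ interchanged, and when $\eta=0$ we take $a=H'$. So $a$ is close to $H'$ when $v$ is $C^1$-close to $U$ near the fronts.

The \emph{linearized problem} at $U$ is \eqref{sys} with $\Gamma=H$, $a=H'$, $b=f_u(U)$ and $e=F_1=F_2=F_3=0$. Let $\mathcal L_U^tz$ be its solution $\phi(t)$, regarded as a function of $y$, with $\phi(0)=z\in Y$.

\begin{lem}\label{exp}
{\rm(i)} If $z\ge0$, then $\mathcal L^t_Uz\ge0$. A nonnegative solution that vanishes at a point $(t_0,y_0)$ with $t_0>0$, $y_0\le0$, vanishes for all $t\le t_0$.

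{\rm(ii)} Suppose that $w(0)=z\in Y$ for $x\le\Gamma(0)$ and that $|\eta(0)|\le C\|z\|$. Then, on $x\le\Gamma(T)$,
\[
\|w(T)-\mathcal L_U^Tz\|\le C\sup_{[0,T]}\Big(\|f(v)-f(U)-f_u(U)w\|+(|a-H'|+|\eta|)\|z\|_Y\Big).
\]
\end{lem}

\begin{proof}
Let $(\phi,\sigma_0)$ be the solution of the linearized problem.

(i) Suppose that $\phi\ge0$ up to time $t_0>0$, that $\phi\not\equiv0$ there, and that $\sigma_0(t_0)=0$. The Hopf lemma gives $\sigma_0'(t_0)=-\phi_x(t_0,H)>0$, which is impossible since $\sigma_0\ge0$ before $t_0$. With the strong maximum principle this proves the second assertion. It also shows that $\sigma_0$, and hence $\phi$, stays positive for the initial function $z+\epsilon\rho$. Let $\epsilon\to0$ to get the first assertion.

(ii) Put $\sigma_1=\sigma_0+\int_\Gamma^H\phi\,dx$. Then $(w-\phi,\sigma-\sigma_1)$ solves \eqref{sys} on $x<\Gamma$ with coefficients $H'$, $f_u(U)$, $0$ in place of $a,b,e$, and with
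\begin{gather*}
F_1=f(v)-f(U)-f_u(U)w,\\
F_2=(a-H')\sigma+\phi(t,H)-\phi(t,\Gamma)+H'\int_\Gamma^H\phi\,dx,\\
F_3=\int_\Gamma^\infty\big(f(v)-f(U)\big)dx-\int_\Gamma^Hf_u(U)\phi\,dx.
\end{gather*}
By Lemma \ref{lin}, $|\sigma|+|\eta|\le C\|z\|$ and $\|\phi\|_Y\le C\|z\|_Y$. Hence $|F_2|+|F_3|\le C(|a-H'|+|\eta|)\|z\|_Y$. At $t=0$ we have $w-\phi=0$ and $H'(\sigma-\sigma_1)=-F_2$. Now apply Lemma \ref{lin}(i).
\end{proof}

\subsection{A dichotomy}
Far behind the front, $f_u(U)$ is close to $f_u(p)$. There we compare $\mathcal L^t_U\rho$ with a multiple of $E^\gamma_{c,\lambda}$ plus a multiple of $e^{Ct}$. This gives $\mathcal L_U^T\rho\le Ce^{-\gamma T}\rho+C_T$, with $C$ independent of $T$. So we can fix $T\in\omega\Z$ and $R>0$ such that $A_U:=\mathcal L_U^T$ satisfies $A_U\rho\le\rho/2$ for $y\le-R$ and all $U\in\K$.

Let $I=[-R-1,0]$, and let $\chi:\R\to[0,1]$ be smooth, equal to $1$ for $y\ge-R$ and to $0$ for $y\le-R-1$. Then
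\begin{equation}\label{in}
A_U\rho\le\tfrac12\rho+C\chi,
\end{equation}
and
\begin{equation}\label{out}
\|A_Uz\|\le\tfrac12\|z\|+C\min_IA_Uz\quad\hbox{for }0\le z\in Y.
\end{equation}
Indeed, if \eqref{out} failed, there would be $U_k$ and $z_k\ge0$ with $\|z_k\|=1$, $\max_IA_{U_k}z_k\ge1/2$ and $\min_IA_{U_k}z_k\to0$. By Lemma \ref{lin}(ii) the solutions would converge for $t>0$ along a subsequence, and the limit would contradict Lemma \ref{exp}(i).

Let $S$ be the time translation by $T$ on $\K$, and put $A^n_U=\mathcal L^{nT}_U$. Define the positive numbers
\[
\oa_n(U):=\|A_U^n\rho\|,\qquad \ua_n(U):=\min_IA^n_U\chi,\qquad n\ge1.
\]
Then $\ua_n\le\oa_n$, $\|A^n_Uz\|\le\oa_n(U)\|z\|$ and $A_U^n\chi\ge\ua_n(U)\chi$. Consequently
\begin{equation}\label{sub}
\oa_{n+j}(U)\le\oa_n(U)\oa_j(S^nU),\qquad \ua_{n+j}(U)\ge\ua_n(U)\ua_j(S^nU).
\end{equation}
Both $\oa_n$ and $\ua_n$ are continuous on $\K$. This follows from Lemma \ref{lin}, because the coefficients of the linearized problem, written in the variable $y$, depend continuously on $U$ in the sup norm.

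\begin{lem}\label{dich}
One of the following holds, uniformly for $U\in\K$ and $n\ge1$:
\begin{itemize}
\item[(a)] $\oa_n\le Ce^{-\epsilon n}$ for some $\epsilon>0$;
\item[(b)] $\oa_n\le C\ua_n$, and $\ua_n\ge C_\epsilon^{-1}e^{-\epsilon n}$ for every $\epsilon>0$.
\end{itemize}
Moreover, for every small $\beta>0$ there are $n$ and $\kappa_0>0$ such that, with $q=e^{-\beta nT}$,
\begin{equation}\label{cone}
A^n_U\zeta\ge q\zeta+\kappa_0\rho\quad\hbox{for all }U\in\K.
\end{equation}
Here $\zeta=-\rho$ in case {\rm(a)}, and $\zeta=\chi-\kappa\rho$ with some $\kappa\in(0,1)$ in case {\rm(b)}.
\end{lem}

\begin{proof}
Modulo $\tau_{0,1}$, the map $S$ on $\K$ has a unique invariant probability measure. In the rational case the quotient is a point. In the irrational case the phase maps it onto an irrational rotation, and is one-to-one off a countable set.

By \eqref{sub} and Kingman's theorem \cite{ki}, $n^{-1}\log\oa_n$ and $n^{-1}\log\ua_n$ converge almost everywhere to constants $\overline\ell\ge\underline\ell$. We also use \cite[Theorem 1]{fu}: for a continuous subadditive cocycle $F_n$ over a uniquely ergodic system, $\limsup n^{-1}\max F_n$ does not exceed the almost sure limit of $F_n/n$. It gives
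\begin{equation}\label{unif}
\oa_n\le C_\epsilon e^{(\overline\ell+\epsilon)n},\qquad \ua_n\ge C_\epsilon^{-1}e^{(\underline\ell-\epsilon)n}\quad\hbox{on }\K.
\end{equation}

Iterating \eqref{in} and \eqref{out}, we obtain
\begin{equation}\label{iter}
\begin{gathered}
A^n_U\rho\le2^{-n}\rho+C\sum_{i=1}^n2^{-i}A^{n-i}_{S^iU}\chi,\\
\|A_U^k\chi\|\le2^{-k}+C\sum_{j=1}^k2^{j-k}\ua_j(U).
\end{gathered}
\end{equation}
Since $\ua_{j-i}(S^iU)\le\ua_j(U)/\ua_i(U)$, these combine to
\begin{equation}\label{both}
\oa_n(U)\le C\sum_{1\le i\le j\le n}2^{-(n-j+i)}\,\frac{\ua_j(U)}{\ua_i(U)}.
\end{equation}
At a typical $U$ this shows that $\overline\ell\le\max\{\underline\ell,-\log2\}$.

If $\overline\ell<0$, then (a) follows from \eqref{unif}, and \eqref{cone} is immediate. If $\overline\ell\ge0$, then $\underline\ell\ge0$, which gives the lower bound in (b). By \eqref{sub}, $\ua_j/\ua_i\le C_\epsilon e^{\epsilon(n-j+i)}\ua_n$. Inserting this in \eqref{both} we get $\oa_n\le C\ua_n$.

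It remains to prove \eqref{cone} in case (b). Choose $n$ with $\ua_n\ge2q$ on $\K$ and $2^{-n}<q$. We have $A^{n-i}_{S^iU}\chi\le A_U^n\chi/\ua_i(U)$, so \eqref{iter} gives $A^n_U\rho\le2^{-n}\rho+C_nA^n_U\chi$. For $\kappa C_n\le1/2$ it follows that
\[
A_U^n(\chi-\kappa\rho)\ge q\chi-\kappa2^{-n}\rho=q\zeta+\kappa(q-2^{-n})\rho.\qedhere
\]
\end{proof}

\subsection{The barriers}
Fix a small $\beta\in(0,\lambda c)$, take $n,q,\zeta$ from Lemma \ref{dich}, and put $T_1=nT$. For $U\in\K$, let $\tilde U$ be the extension of $U$ by $U_x(t,H)(x-H)$ for $x>H(t)$. For small $s\in\R$ define
\[
U[s](t,x):=\max\big\{0,\ \tilde U(t,x)+s\zeta(x-H(t))\big\}.
\]

\begin{lem}\label{bar}
There are $\delta>0$ and $s_0\in(0,\delta/2)$ with the following property. Let $U\in\K$, $0<s\le s_0$, $t_0\in\omega\Z$, $t_j=t_0+jT_1$ and $s_j=sq^j$. Let $v$ be a semi-wave, with $J=\R$, or a spreading solution, with $J=[0,\infty)$.

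{\rm(i)} If $v(t_0)\le U[-s](t_0)$, and $v\le p+\delta/4$ for $t\ge t_0$, then $v(t_j)\le U[-s_j](t_j)$ for all $j\ge0$.

{\rm(ii)} Suppose that $v(t_0)\ge U[s](t_0)$ on $J$ and that, for all $j\ge0$,
\begin{equation}\label{side}
v(t_j,x)\ge p(t_j,x)-\delta/2\quad\hbox{if }x\in J\hbox{ and }s_j\zeta(x-H(t_j))\le-\delta/2.
\end{equation}
If $v$ is a spreading solution, suppose also that $t_0$ and $se^{\lambda H(t_0)}$ exceed a constant depending on $v$. Then $v(t_j)\ge U[s_j](t_j)$ on $J$ for all $j\ge0$.
\end{lem}

\begin{proof}
{\it Step 1: One time step.} Take a smooth nondecreasing function $\pi$ with $\pi(r)\ge r$, $\pi(r)=r$ for $r\ge-1/2$, and $\pi(r)=-1$ for $r\le-2$. Put $z=\delta\pi(s\zeta/\delta)$. For $s$ small compared with $\delta$ we have
\[
z\ge s\zeta,\qquad \|z\|_{C^2}\le C\delta,\qquad \|z\|_Y\le Cs,
\]
with $C$ independent of $\delta$. Let $v^\pm$ solve \eqref{one} with initial functions $\max\{0,\tilde U(0)\pm z\}$. These are admissible for small $\delta$ by (B4). We claim that, for small $\delta$ and then small $s_0$,
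\begin{equation}\label{step}
v^+(T_1)\ge U[qs](T_1),\qquad v^-(T_1)\le U[-qs](T_1).
\end{equation}

Let $w=v^+-U$. Lemma \ref{lin}(i) gives $|w|\le C\delta$ and $\|w\|+|\eta|\le Cs$ on $[0,T_1]$. Since $f_u$ is uniformly continuous, $\|f(v^+)-f(U)-f_u(U)w\|$ is an arbitrarily small multiple of $s$ when $\delta$ is small. By (B2) and interpolation, $w_x\to0$ near the fronts as $s\to0$, and so $a\to H'$ uniformly. Lemma \ref{exp} and \eqref{cone} therefore give
\[
w(T_1)\ge A_U^nz-\tfrac12\kappa_0s\rho\ge s\big(q\zeta+\tfrac12\kappa_0\rho\big)\quad\hbox{for }x\le\Gamma(T_1).
\]
Near the fronts, the linear extensions of $v^+$ and $U$ differ by a function with gradient $o(1)$. So the inequality persists for the extensions, with $\kappa_0/4$, over a distance $O(s)$ beyond $\Gamma(T_1)$. Further to the right $U[qs]$ vanishes. This proves the first part of \eqref{step}, and the second is symmetric.

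{\it Step 2: Iteration.} Apply Step 1 at time $t_j$ with $s_j$ in place of $s$. Where $z\ne s_j\zeta$, both $z$ and $s_j\zeta$ are at most $-\delta/2$, and $U\ge p-\delta/4$ if $s_0$ is small. Hence, by induction on $j$, the hypotheses give $v(t_j)\le v^-(t_j)$ in (i), and $v(t_j)\ge v^+(t_j)$ on $J$ in (ii). Comparison and \eqref{step} complete the induction.

When $v$ is a spreading solution, the comparison in (ii) needs $v(t,0)\ge v^+(t,0)$. Since $\beta<\lambda c$, the numbers $s_je^{\lambda H(t_j)}$ are all large, and so $z=-\delta$ for $x\le1$. Thus $v^+(t_j)\le p(t_j)$ everywhere, and $v^+(t_j)\le p(t_j)-\delta$ for $x\le1$. By the strong maximum principle, $v^+(t,0)\le p(t,0)-\delta_1$ on $[t_j,t_{j+1}]$, with $\delta_1>0$ independent of $j$, $s$ and $U$. This is below $v(t,0)$ when $t_0$ is large.
\end{proof}

\begin{rem}\label{start}{\rm
Let $V$ be a semi-wave with $V>U\in\K$, and let $s>0$ be small. Then $v(0)\ge U'[s](0)$ whenever $U'\in\K$ is close to $U$ and $v(0)$ is uniformly close to $V(0)$, with close fronts. Indeed, for $y\ge-R-1$ the strict order leaves a margin, and for $y\le-R-1$ the term $s\zeta\le-C^{-1}s$ does. In the same way $V<U$ gives $v(0)\le U'[-s](0)$.}
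\end{rem}

\section{Proof of Theorem \ref{th2}}\label{sec5}

Let $u$ be a spreading solution.

{\it Step 1: The shift is bounded.} Take $s=s_0$, $c_1=c-\beta/\lambda\in(0,c)$ and $t_0$ large. Choose $U_1\in\K$ whose front at time $t_0$ is within $L$ of $c_1t_0/2$. The function $U_1[s](t_0)$ lies below $p(t_0)-C^{-1}$ and vanishes for $x\ge c_1t_0$. The points $x$ occurring in \eqref{side} satisfy
\[
0\le x\le h_{U_1}(t_j)-\beta(t_j-t_0)/\lambda\le c_1t_j.
\]
So by Theorem \ref{th1}(ii), the hypotheses of Lemma \ref{bar}(ii) hold. By (B3), those of Lemma \ref{bar}(i) hold for any $U_2\in\K$ whose front is far enough to the right. Hence
\begin{equation}\label{sand}
U_1[s_j](t_j)\le u(t_j)\le U_2[-s_j](t_j)\quad\hbox{for }x\ge0,\ j\ge0,
\end{equation}
and $h(t)-ct$ is bounded. We also have
\begin{equation}\label{width}
\lim_{R'\to\infty}\ \limsup_{t\to\infty}\ \sup_{0\le x\le h(t)-R'}|u(t,x)-p(t,x)|=0.
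\end{equation}
To see this, fix $c_2\in(c_1,c)$. For $x\le c_2t$ use Theorem \ref{th1}(ii). For $x\ge c_2t_j$ the term $s_j\zeta$ tends to $0$ uniformly, so \eqref{sand} and (B3) give \eqref{width} along the times $t_j$. Continuous dependence covers the times in between.

Call a sequence $\tau_k=\tau_{n_k,m_k}$ \emph{admissible} if $n_k\to\infty$ and $\theta(\tau_k)$ is bounded. By (B2) and \eqref{width}, along a subsequence $\tau_ku$ converges to a semi-wave. The convergence is uniform for bounded $t$ and $x\ge-m_kL$, and the fronts converge in $C^1_{loc}$.

{\it Step 2: The case $c\omega/L=m/n$.} Put $\tau=\tau_{n,m}$, with the original $\omega$. By Lemma \ref{zero}(ii), the bounded sequence $h(t+jn\omega)-jmL$ is eventually monotone in $j$, so it converges. Hence any two limits $V_1,V_2$ of $\tau^ju$ have the same front. By the Stefan condition they also have the same $x$-derivative on it. So $V_1-V_2$, extended by zero, solves a linear equation $w_t=w_{xx}+bw$ on $\R^2$. It vanishes on a half-line at every time, and therefore $V_1=V_2$. Thus $\tau^ju$ converges to a semi-wave $U$, necessarily with $\tau U=U$. This is the assertion.

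{\it Step 3: The irrational case.} For $U\in\K$, write $U\preceq u$ if $\lim\tau_kU\le\lim\tau_ku$ for every admissible sequence along which both limits exist. Define $U\succeq u$ likewise. The conclusions of Lemma \ref{bar}(ii) and (i) imply $U\preceq u$ and $U\succeq u$ respectively, because the limits are then ordered at arbitrarily negative times. By Step 1, the numbers
\[
\theta_1:=\sup\{\theta:U^\theta\preceq u\},\qquad\theta_2:=\inf\{\theta:U^\theta\succeq u\}
\]
are finite. If $\tau_k$ is admissible, $\theta(\tau_k)\to\xi$ and $\tau_ku\to V$, then $U^{(\theta_1+\xi)-}\le V\le U^{(\theta_2+\xi)+}$. We claim that
\begin{equation}\label{claim}
\begin{aligned}
&\tau_kU^{\theta_1+}\to U^{(\theta_1+\xi)-}\quad\hbox{implies}\quad V=U^{(\theta_1+\xi)-},\\
&\tau_kU^{\theta_2-}\to U^{(\theta_2+\xi)+}\quad\hbox{implies}\quad V=U^{(\theta_2+\xi)+}.
\end{aligned}
\end{equation}

Suppose that the first statement fails, so that $V>U:=U^{(\theta_1+\xi)-}$. As $U^\theta$ is right-continuous in $\theta$, there are $\theta_k'>\theta_1$ with $\tau_kU^{\theta'_k}\to U$. By Remark \ref{start}, for a fixed small $s$ and large $k$ we have $u\ge U^{\theta_k'}[s]$ on $x\ge0$ at the time $t_0=n_k\omega$. The fronts of $u$ and $U^{\theta_k'}$ stay at a distance bounded uniformly in $k$. So \eqref{side} follows from \eqref{width} if $s$ is small and $k$ is large. Lemma \ref{bar}(ii) gives $U^{\theta'_k}\preceq u$, contrary to the definition of $\theta_1$. The second statement is proved in the same way from Lemma \ref{bar}(i), using (B3) for $x\le0$.

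Choose $\xi$ such that $U^{\theta-}=U^{\theta+}$ both at $\theta=\theta_1+\xi$ and at $\theta=\theta_2+\xi$. By density there is an admissible sequence with $\theta(\tau_k)\to\xi$. Both parts of \eqref{claim} apply to it, and so $\theta_1=\theta_2=:\theta_*$.

Finally, every admissible sequence has a subsequence along which $\tau_ku$ converges and $\theta(\tau_k)$ is strictly monotone. If $\theta(\tau_k)$ increases, the first part of \eqref{claim} applies, and if it decreases, the second does. In either case $\tau_ku$ and $\tau_kU^{\theta_*}$ have the same limit. This proves the theorem with $U=U^{\theta_*}$. \qed

\section{Proof of Theorem \ref{th3}}\label{sec6}

The main point is that $U^{\theta-}=U^{\theta+}$ for every $\theta$.

{\it Step 1: Case {\rm(b)} of Lemma \ref{dich} holds.} Otherwise $\zeta=-\rho$. Any $U\in\K$ is a limit of members $V$ of $\K$ with different phases. For a fixed small $s$ and $V$ close to $U$, we have $U[s](0)\le V(0)\le U[-s](0)$, and \eqref{side} holds. Lemma \ref{bar} gives $h_V(t_j)-H(t_j)\to0$, contrary to \eqref{sep}.

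Fix $U=U^{\theta-}$ and put $B_n=\oa_n(U)$. By (b) and \eqref{sub}, for $n>j\ge1$,
\begin{equation}\label{B}
\begin{gathered}
C^{-1}\frac{B_n}{B_j}\le\ua_{n-j}(S^jU)\le\oa_{n-j}(S^jU)\le C\frac{B_n}{B_j},\\
\frac{B_n}{B_j}\ge C^{-1}e^{-\gamma T(n-j)/2}.
\end{gathered}
\end{equation}

{\it Step 2: Estimates for ordered pairs.} Let $V\in\K$ satisfy $V>U$ and have phase at most $\theta+1$. On $x\le H(t)$ put $w=V-U$, and define
\[
w_j=w(jT),\qquad g_j=\min_Iw_j,\qquad N_j=\sup_{t\le jT}e^{-\gamma(jT-t)}\|w(t)\|,\qquad x_j=\frac{N_j}{B_j}.
\]
By (B4), $\eta\le Cw(t,H)$, and by \eqref{a} and (B2), $a$ is bounded in $C^{(1+\alpha)/2}$. Lemma \ref{lin} then gives
\begin{equation}\label{N}
N_{j+1}\le e^{-\gamma T}N_j+C\|w_j\|,
\end{equation}
and $\|w(t)\|_Y\le CN_j$ for $jT\le t\le(j+1)T$. For such $t$, the Stefan conditions yield $|\eta|+|\eta'|\le CN_j$, and so $|a-H'|\le CN_j$ by \eqref{a}.

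Next apply the maximum principle far behind the front, with the upper solution $E^\gamma_{c,\lambda/2}$ and an initial time tending to $-\infty$. It gives $w\le CN_j\rho^{1/2}$ for the same $t$. As $f_u$ is Lipschitz, $\|f(V)-f(U)-f_u(U)w\|\le CN_j^2$. By Lemma \ref{exp}(ii),
\begin{equation}\label{quad}
\|w_{j+1}-A_{S^jU}w_j\|\le CN_j^2.
\end{equation}

For $n>m\ge1$, Duhamel's formula, \eqref{quad} and \eqref{B} give
\[
\|w_n-A^{n-m}_{S^mU}w_m\|\le CB_n\sum_{j=m}^{n-1}N_jx_j.
\]
For an upper bound we combine this with \eqref{N} and \eqref{B}. For a lower bound we use $w_m\ge g_m\chi$ and evaluate at $y=0$. The result is
\begin{equation}\label{two}
\frac{g_m}{C_1B_m}-C_1\sum_{j=m}^{n-1}N_jx_j\ \le\ x_n\ \le\ C_1x_m+C_1\sum_{j=m}^{n-1}N_jx_j,
\end{equation}
where $C_1\ge1$ is independent of $V$, $m$ and $n$.

{\it Step 3: A gap makes $B_n$ summable.} Suppose that $V=U^{\theta+}\ne U$. The intervals $(H(jT),h_V(jT))$ are disjoint modulo $L$, since they correspond to distinct phases modulo $L$. So $\sum\eta(jT)\le L$, and $\sum g_j<\infty$. It also follows, by compactness and (B1), that $N_j\to0$.

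By \eqref{out} and \eqref{quad}, $\|w_{j+1}\|\le\frac12\|w_j\|+Cg_{j+1}+CN_j^2$. Put $P_j=\|w_j\|+\epsilon N_j$ with $\epsilon$ small, so that $P_j$ is comparable to $N_j$. Together with \eqref{N} we get, for some $\nu<1$,
\begin{equation}\label{P}
P_{j+1}\le\nu P_j+Cg_{j+1}\quad\hbox{for large }j.
\end{equation}
Hence $\epsilon_m:=\sum_{j\ge m}N_j$ is finite and tends to $0$.

On the other hand, Remark \ref{start} and Lemma \ref{bar}(ii) give $w(t_j,H(t_j))\ge(1-\kappa)se^{-\beta t_j}$ for some $s>0$. Here $\beta$ can be taken arbitrarily small, so $N_j$ does not decay exponentially. By \eqref{P}, there are therefore arbitrarily large $m$ with $g_m\ge C^{-1}N_m$. For such $m$, \eqref{two} yields first $x_n\le2C_1x_m$ and then $x_n\ge C^{-1}x_m$ for all $n\ge m$. Consequently
\begin{equation}\label{sum}
x_m\sum_{n\ge m}B_n\le C\epsilon_m.
\end{equation}

{\it Step 4: There is no gap.} Fix such an $m$, large. Choose $\theta'>\theta$ so close to $\theta$ that the quantities $N_j',x_j'$ attached to $U^{\theta'}$ satisfy $x'_m\le2x_m$. If $x_j'\le4C_1x_m$ for $m\le j<n$, then \eqref{two} and \eqref{sum} give
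\[
x_n'\le2C_1x_m+C_1\sum_{j=m}^{n-1}B_j(x_j')^2\le(2C_1+C\epsilon_m)x_m\le4C_1x_m.
\]
By induction $N'_n\le4C_1x_mB_n\to0$, which contradicts \eqref{sep}.

Thus $U^\theta$ is continuous in $\theta$. The functions $\Phi(\xi,t,x)=U^{x-ct-\xi}(t,x)$ and $\Psi(t,x)=H^{x-ct}(t)-x$ are then continuous, and they are periodic by \eqref{fam}.

{\it Step 5: Uniqueness.} Let $V$ be a semi-wave. Its speed is $c$. By (B4), if $\theta$ is very negative then $U^\theta\le V$ outside the region where both are within $\delta_*$ of $p$. The maximum principle with $E^\gamma_{c,\lambda}$, started from $t=-\infty$, extends this inequality to $\R^2$. Similarly $V\le U^\theta$ for large $\theta$. Let $\theta_1$ be the largest $\theta$ with $U^\theta\le V$, and $\theta_2$ the smallest with $U^\theta\ge V$.

Take $\tau_k=\tau_{n_k,m_k}$ with $n_k\to-\infty$, $\theta(\tau_k)\to0$ and $\tau_kV\to V_\infty$. Then $V_\infty\ge U^{\theta_1}$. Suppose that the two differ. By Remark \ref{start} there are small $s,\epsilon>0$ with $\tau_kV(0)\ge U^{\theta_1+\epsilon}[s](0)$ for all large $k$. Lemma \ref{bar}(ii) gives
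\[
V\ge U^{\theta_1+\epsilon-\theta(\tau_k)}[sq^j]\quad\hbox{at the times }n_k\omega+jT_1,\ j\ge0.
\]
Letting $k\to\infty$, we obtain $V\ge U^{\theta_1+\epsilon}$, a contradiction. So $V_\infty=U^{\theta_1}$, and likewise $V_\infty=U^{\theta_2}$. Hence $\theta_1=\theta_2$ and $V=U^{\theta_1}$. \qed

\section{Proof of Theorem \ref{th4}}\label{sec7}

{\it Step 1: The equation.} Let $d=\omega=L=1$. Take a smooth, positive, nonconstant $1$-periodic function $P$, and put
\[
p(t,x)=P(x-t),\qquad f(t,x,u)=\frac{p_t-p_{xx}}p\,u+p\,G(u/p).
\]
Here $G$ is smooth, $G(0)=G(1)=G'(1)=0$, $G>0$ on $(0,1)$, $G<0$ on $(1,\infty)$, and $G(v)/v\to-\infty$ as $v\to\infty$. We require that $G(1-\delta)/\delta$ be nondecreasing for small $\delta>0$, and that $G'(0)$ be so large that $f_u(t,x,0)\ge1$. Finally we take $G$ so flat at $1$ that the small positive solutions of
\begin{equation}\label{eps}
\epsilon'=-G(1-\epsilon)
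\end{equation}
satisfy $t\epsilon(t)/r(t)\to\infty$. This is possible because $r(t)/t\to0$.

For $v=u/p$ the equation becomes
\[
\mathcal Pv:=v_t-v_{xx}-2(p_x/p)v_x=G(v).
\]
So \eqref{basic} holds, (H) follows by comparison with $v'=G(v)$, and $\Lambda(0)=0$ with $\varphi_0=p$.

Take any $u_0\le p(0)/2$ with $h_0-g_0>\pi$. For large $K$ we have $f\ge u(1-Ku)$ when $0\le u\le\max p$. By \cite{dlin}, the solution of this logistic problem spreads for every $\mu>0$. By comparison and (B3), $u$ is a spreading solution, and (P) holds.

{\it Step 2: The drift.} By uniqueness, $\varphi_\lambda$ is a function of $x-t$. Differentiating $e^{-\lambda x+\Lambda(\lambda)t}\varphi_\lambda/p$ at $\lambda=0$, we obtain a solution $X=x-Dt+\psi(x-t)$ of $\mathcal PX=0$, with $\psi$ periodic. The function $k=1+\psi'$ has mean $1$ and solves $k'+(1+2P'/P)k=1-D$. Hence
\[
k(\xi)=(1-D)\int_0^\infty e^{-s}\,\frac{P(\xi-s)^2}{P(\xi)^2}\,ds.
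\]
By Jensen's inequality the integral has mean greater than $1$. Therefore $0<D<1$ and $X_x=k>0$. By (B2) we can fix $\mu$ so small that $c=c_+<D$.

Let $(U,H)$ be a semi-wave, $V=U/p$ and $y=x-H(t)$. Fix $\nu>0$ so small that $\Lambda(-2\nu)<-2\nu c$ and $\nu\max k^2\le(D-c)/2$. Lemma \ref{speed}(i) and parabolic estimates give
\begin{equation}\label{tail}
1-V+|V_t|+|V_x|\le Ce^{2\nu y}\quad\hbox{for }y\le0.
\end{equation}

{\it Step 3: An auxiliary function.} Let $\chi_1$ be a cut-off function equal to $1$ near $0$ and to $0$ on $(-\infty,-1]$. Put
\[
\Theta=(c-D)t-X(t,x)+\big[X(t,H(t))-(c-D)t\big]\chi_1(y/R_0).
\]
The bracket and its derivative are bounded. So for large $R_0$ we have $\Theta_x\le-C^{-1}$. Moreover $\Theta=0$ on the front and $\Theta=|y|+O(1)$. The functions $\Theta_t$, $\Theta_x$ and $\mathcal P\Theta$ are bounded, and for $y\le-R_0$ we have $\mathcal P\Theta=c-D$ and $\Theta_x=-k$.

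Let $Z$ be increasing, with $Z(0)=0$ and $Z(\infty)=1$, such that $Z''/Z'$ decreases smoothly from a constant $A$ on $[0,R_1]$ to $-\nu$ on $[R_1+1,\infty)$. Put $W=Z(\Theta)$ and $C_0=\max_{[0,1]}|G''|$. Then
\[
\mathcal PW+C_0(1-V)W=Z'\Big(\mathcal P\Theta-\frac{Z''}{Z'}\Theta_x^2+C_0(1-V)\frac Z{Z'}\Big).
\]
Where $\Theta\le R_1$ we have $Z/Z'\le1/A$, so the last factor is at most $-1$ for large $A$, whatever $R_1$ is. Where $\Theta\ge R_1$ we have $Z/Z'\le Ce^{\nu(\Theta-R_1)}$. By \eqref{tail}, the last factor is there at most $-(D-c)/2+Ce^{-2\nu R_1}$ when $R_1$ is large. Fixing $A$ and then $R_1$, we obtain
\begin{equation}\label{W}
\begin{gathered}
\mathcal PW+C_0(1-V)W\le-C^{-1}e^{\nu y},\\
|W_t|+|W_x|\le Ce^{\nu y},\qquad W_x(t,H)\le-C^{-1}.
\end{gathered}
\end{equation}

{\it Step 4: An upper solution that falls behind.} Let $\epsilon(t)$ solve \eqref{eps} with $\epsilon(0)>0$ small, and put $s(t)=\kappa\int_0^t\epsilon$ with $\kappa>0$ small. Define
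\[
\bar v(t,x)=\big(V-\epsilon(t)W\big)(t+s(t),x+s(t)),\qquad \bar h(t)=H(t+s(t))-s(t).
\]
By (B4), $\bar v>0$ for $x<\bar h(t)$. Since $G(1)=0$ and $0\le W\le1$,
\[
G(V-\epsilon W)-G(V)\le G(1-\epsilon W)+C_0(1-V)\epsilon W\le-\epsilon'W+C_0(1-V)\epsilon W.
\]
The coefficients of $\mathcal P$ depend only on $x-t$. Hence, by \eqref{tail} and \eqref{W},
\begin{align*}
\mathcal P\bar v-G(\bar v)&\ge s'(\partial_t+\partial_x)(V-\epsilon W)-\epsilon\big(\mathcal PW+C_0(1-V)W\big)\\
&\ge\epsilon(C^{-1}-C\kappa)e^{\nu y}\ge0,
\end{align*}
where the right-hand sides are evaluated at $(t+s,x+s)$. On the front,
\[
\bar h'\ge H'-\kappa\epsilon\ge H'+\mu p\,\epsilon W_x=-\mu(p\bar v)_x.
\]
So $p\bar v$ is an upper solution. After translating $U$ far to the right we have $p\bar v\ge u_0$ at $t=0$. Therefore
\[
h(t)\le\bar h(t)\le ct-(1-c)s(t)+C\le ct-(1-c)\kappa\,t\epsilon(t)+C.
\]
As $c<1$, and we may assume $r\ge1$, the theorem follows. \qed

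\begin{rem}{\rm
The choice $G(v)=Kv(1-v)^3$ with large $K$ gives $ct-h(t)\ge C^{-1}\sqrt t$ for large $t$. In this example $f(t,x,u)/u$ is strictly decreasing in $u$. So even the strong KPP condition cannot replace (S).}
\end{rem}

\end{document}
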